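\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mac}{\mathcal}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newtheorem{thm}{}[section]

\title{The fat minor conjecture for forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour showed that graphs excluding a fixed finite tree as a fat minor are quasi-isometric to graphs of bounded line-width.

We show that the target graph can be made to exclude the same tree as a minor. Indeed, for every finite forest $H$ there is a constant $\lambda$ such that, for all $c\ge1$, every finite or infinite graph with no $c$-fat $H$-minor admits a $(1,\lambda c)$-quasi-isometry to a graph with no $H$ minor. This proves the fat minor conjecture of Georgakopoulos and Papasoglu for forests, with an error that is purely additive and of optimal order in $c$. The same holds for any set of excluded finite graphs that contains a forest. As consequences, we find the best possible line-width in the theorem of Nguyen, Scott and Seymour, and answer a question of theirs about graph searching.
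\end{abstract}

\section{Introduction}

Unless we say otherwise, graphs are simple and possibly infinite. We use $\dist_G$ for distance in $G$, between vertices, sets of vertices or subgraphs. A map $\phi:V(G)\to V(G')$ is an {\em $(L,C)$-quasi-isometry} (where $L\ge 1$ and $C\ge0$) if:
\begin{itemize}
\item $\dist_{G'}(\phi(u),\phi(v))\le L\dist_G(u,v)+C$ and $\dist_G(u,v)\le L\dist_{G'}(\phi(u),\phi(v))+C$ for all $u,v\in V(G)$; and
\item each vertex of $G'$ is within distance $C$ of the image of $\phi$.
\end{itemize}
For an integer $c\ge0$, a {\em $c$-fat model} of $H$ in $G$ is a family $\eta(x)$ $(x\in V(H)\cup E(H))$ of pairwise disjoint non-null connected subgraphs of $G$, its {\em branch sets}, such that:
\begin{itemize}
\item when $v$ is an end of $e$, some edge of $G$ joins $\eta(v)$ and $\eta(e)$; and
\item $\dist_G(\eta(x),\eta(y))>c$ for every other pair of distinct $x,y$.
\end{itemize}
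If such a model exists, $H$ is a {\em $c$-fat minor} of $G$. By taking unions of branch sets, we see that every minor of $H$ is then a $c$-fat minor of $G$ as well.

A sufficiently fat $H$-minor prevents $G$ from being quasi-isometric, with given constants, to a graph with no $H$ minor. Georgakopoulos and Papasoglu~\cite{GP} proposed that this is the only obstruction:

\begin{thm}\label{conj}
{\bf Fat minor conjecture:} For each finite graph $H$ and each $c$ there are $L,C$ such that every graph with no $c$-fat $H$-minor admits an $(L,C)$-quasi-isometry to a graph with no $H$ minor.
\end{thm}

Davies, Hickingbotham, Illingworth and McCarty~\cite{DHIM} disproved this, and it fails even for the octahedron~\cite{small}. The graphs $H$ for which it has been proved include:
\begin{itemize}
\item cycles and stars~\cite{GP,manning};
\item $K_4$~\cite{K4};
\item $K_{2,t}$~\cite{K2t}, where one can take $L=1$~\cite{CV}; and
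\item disjoint unions of cycles~\cite{ABBD}.
\end{itemize}

Here we are concerned with forests. A {\em line-decomposition} of $G$ is a family $(B_t:t\in T)$ of subsets of $V(G)$, called {\em bags}, where $T$ is linearly ordered, such that each edge has both ends in some bag, and for each vertex $v$ the set $\{t:v\in B_t\}$ is a nonempty interval of $T$. The {\em line-width} of $G$ is the least $k$ such that this can be done with bags of size at most $k+1$. For finite graphs this is path-width, and in general it is the supremum of the path-widths of the finite subgraphs~\cite{subtrees} (see also~\cite[Section 1]{NSS3}). So the sharp form of the path-width theorem~\cite{GM1}, due to Bienstock, Robertson, Seymour and Thomas~\cite{BRST}, gives:

\begin{thm}\label{brst}
If $H$ is a finite forest with at least two vertices, then graphs with no $H$ minor have line-width at most $|V(H)|-2$.
\end{thm}

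Nguyen, Scott and Seymour~\cite{NSS3} proved a coarse version:

\begin{thm}\label{nss}
Let $H$ be a finite tree. There is an integer $k$, and for each $c$ there are $L,C$, such that all graphs with no $c$-fat $H$-minor admit $(L,C)$-quasi-isometries to graphs of line-width at most $k$.
\end{thm}

The target graph in \ref{nss} may contain trees far larger than $H$, and \ref{conj} for trees is left open in~\cite{NSS3}. Albrechtsen, Bonamy, Bourneuf and Davies~\cite[Section 12]{ABBD} recently posed the problem for forests in two strong forms, one with $L,C$ linear in $c$, and the other with $L=1$. Our main result implies both.

\begin{thm}\label{main}
For every finite forest $H$ there exists $\lambda$ such that for all $c\ge1$, every graph with no $c$-fat $H$-minor admits a $(1,\lambda c)$-quasi-isometry to a graph with no $H$ minor.
\end{thm}

If $H$ has an edge, the error must grow linearly with $c$ (see the end of Section~\ref{sec:forests}). Our $\lambda$ is very large, and we do not determine its true dependence on $H$. We will in fact prove more than \ref{main}, because once one forest is excluded, any other graphs can be excluded along with it:

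\begin{thm}\label{family}
Let $\mac H$ be a set of finite graphs, at least one of which is a forest. There exists $\lambda$ such that for all $c\ge 1$, if no member of $\mac H$ is a $c$-fat minor of $G$, then $G$ admits a $(1,\lambda c)$-quasi-isometry to a graph $G'$ such that no subdivision of $G'$ (including $G'$ itself) has a minor in $\mac H$.
\end{thm}

This determines the best $k$ in \ref{nss}. For a finite tree $H$ with at least two vertices, let $p(H)$ be the largest path-width of a finite graph none of whose subdivisions has an $H$ minor.

\begin{thm}\label{width}
The least $k$ satisfying \ref{nss} for $H$ is $p(H)$. Moreover $p(H)\le |V(H)|-2$, and if $H$ has $m$ leaves then $\Omega(m)\le p(H)\le 2m-4$.
\end{thm}

By comparison, for the complete cubic tree of radius $\ell$, which has $\Theta(2^\ell)$ vertices, the proof in~\cite{NSS3} gives $k=2^{\Theta(\ell^2)}$.

Most of our work goes into showing that \ref{conj} is true for {\em every} $H$ if the host graph has bounded line-width:

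\begin{thm}\label{bounded}
For all $k,h,c$ there exists $L$ such that every graph $G$ of line-width at most $k$ admits an $(L,L)$-quasi-isometry to a graph $Q$ with the following property: each minor of $Q$ with at most $h$ vertices is a $c$-fat minor of $G$.
\end{thm}

(The coarse Menger conjecture is likewise false in general but true for bounded path-width~\cite{DNSS}.) Sections~\ref{sec:labels}--\ref{sec:induction} prove \ref{bounded}, using nothing deeper than Menger's theorem. In Section~\ref{sec:forests} we combine it with \ref{nss} and a theorem from~\cite{NSS2} to obtain \ref{family} and \ref{width}. Section~\ref{sec:search} is an application to graph searching.

\section{Labels and sums}\label{sec:labels}

Fix integers $h,c\ge1$ until the end of Section~\ref{sec:induction}. In these sections the host graph $G$ is simple, but auxiliary graphs may have loops and parallel edges. The definition of a fat model applies to them unchanged.

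For a set $R$, an {\em $R$-graph} is a graph $Q$ with a specified vertex $r_Q$ for each $r\in R$. We say that $r_Q$ {\em carries the label} $r$. A vertex may carry several labels, or none. An $R$-graph $J$ is a {\em minor} of an $R$-graph $Q$ if there are pairwise disjoint non-null connected subgraphs $\beta(v)$ $(v\in V(J))$ of $Q$, such that an edge of $Q$ joins $\beta(u),\beta(v)$ whenever $u,v$ are distinct and adjacent, and $\beta(r_J)$ contains $r_Q$ for each $r\in R$.

For $R$-graphs $Q,F$, we write $Q\preceq F$ if every minor of $Q$ with at most $h$ unlabelled vertices is a minor of $F$. (This is essentially inclusion of ``folios''~\cite{GM13}.) The relation is transitive, and holds whenever $Q$ is a minor of $F$.

Let $Q_i$ be an $R_i$-graph for each $i$ in some index set. The {\em sum} $\bigoplus Q_i$ is made from the disjoint union of the $Q_i$ by identifying $r_{Q_i}$ with $r_{Q_j}$ whenever $r\in R_i\cap R_j$. All edges are kept. For any $R\subseteq\bigcup R_i$, the sum becomes an $R$-graph when we forget the other labels.

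\begin{thm}\label{sumfolio}
If $Q_i\preceq F_i$ as $R_i$-graphs for each $i$, and $R\subseteq\bigcup R_i$, then $\bigoplus Q_i\preceq\bigoplus F_i$ as $R$-graphs.
\end{thm}
\Proof
Let $J$ be an $R$-graph with at most $h$ unlabelled vertices that is a minor of $\bigoplus Q_i$, with branch sets $\beta(v)$. Give a vertex of $Q_i$ colour $v$ if its image in the sum lies in $\beta(v)$. Make an $R_i$-graph $J_i$ from $Q_i$ by deleting the vertices with neither a colour nor a label, and contracting each component of each colour class to a vertex.

An unlabelled vertex of $J_i$ comes from a component, of colour $v$ say, that contains no labelled vertex of $Q_i$. The vertices of this component take part in no identifications, so they make up all of $\beta(v)$, and $v$ is unlabelled in $J$. Hence $J_i$ has at most $h$ unlabelled vertices, and so is a minor of $F_i$.

Vertices that are identified in $\bigoplus J_i$ have the same colour or are both uncoloured, and the colour classes show that $J$ is a minor of $\bigoplus J_i$. In turn, $\bigoplus J_i$ is a minor of $\bigoplus F_i$: for each of its vertices, take the union of the branch sets of the vertices that were identified to form it. These unions are connected and pairwise disjoint, because $r_{F_i}$ always lies in the branch set of $r_{J_i}$. This proves \ref{sumfolio}.\bbox

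\begin{thm}\label{delete}
Let $Q\preceq F$ be $R$-graphs, and suppose that $x\in V(Q)$ and $y\in V(F)$ carry exactly the same nonempty set $R'$ of labels. Then $Q\setminus x\preceq F\setminus y$ as $(R\setminus R')$-graphs.
\end{thm}
\Proof
Let $J$ be a minor of $Q\setminus x$ with at most $h$ unlabelled vertices. Add to $J$ an isolated vertex carrying the labels in $R'$. The result is a minor of $Q$, and hence of $F$. The branch set of the new vertex contains $y$, so the others avoid $y$. This proves \ref{delete}.\bbox

\section{Blueprints}

We will describe $G$ by two graphs at once. One is quasi-isometric to $G$, and the other is a fat minor of $G$ that has all the small minors of the first. Let $R\subseteq V(G)$ and $L\ge1$. An {\em $L$-blueprint} for $(G,R)$ is a quadruple $(Q,\phi,F,\eta)$, where $Q,F$ are $R$-graphs, satisfying the following.
\begin{itemize}
\item[(B1)] $\phi:V(G)\to V(Q)$ is a surjection, with $\phi(r)=r_Q$ for $r\in R$. If $u,v$ are adjacent in $G$ then $\dist_Q(\phi(u),\phi(v))\le L$. If $\phi(u),\phi(v)$ are equal or adjacent then $\dist_G(u,v)\le L$.
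\item[(B2)] $\eta$ is a $c$-fat model of $F$ in $G$. Each $r\in R$ belongs to $\eta(r_F)$, and $\dist_G(r,\eta(e))>c$ for all $e\in E(F)$.
\item[(B3)] $Q\preceq F$, and for $r,s\in R$ we have $r_Q=s_Q$ if and only if $r_F=s_F$.
\end{itemize}
By (B1), $\phi$ is an $(L,L)$-quasi-isometry.

Suppose that $G$ is the union of edge-disjoint subgraphs $G_i$ (perhaps infinitely many), and $R_i\subseteq V(G_i)$, where $V(G_i\cap G_j)\subseteq R_i\cap R_j$ for all $i\ne j$. Let $(Q_i,\phi_i,F_i,\eta_i)$ be an $L$-blueprint for $(G_i,R_i)$; here distances are measured in $G_i$. The {\em sum} of these blueprints is $(Q,\phi,F,\eta)$, where:
\begin{itemize}
\item $Q=\bigoplus Q_i$ and $F=\bigoplus F_i$;
\item for $v\in V(G_i)$, $\phi(v)$ is the image of $\phi_i(v)$ in $Q$ (this does not depend on $i$); and
\item $\eta(x)$ is the union of the subgraphs $\eta_i(x')$, over all $i$ and all $x'\in V(F_i)\cup E(F_i)$ with image $x$.
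\end{itemize}
The {\em tie graph} has vertex set $\bigcup R_i$, and distinct $r,s$ are adjacent in it if for some $i$ we have $r,s\in R_i$ and $\phi_i(r)=\phi_i(s)$. Two labels are carried by the same vertex of $Q$ exactly when they lie in the same component of the tie graph, and the same is true for $F$.

\begin{thm}\label{sum}
In this notation, suppose that each component of the tie graph has diameter at most $d$. Then the sum is a $(2d+5)L$-blueprint for $(G,R)$, for every $R\subseteq\bigcup R_i$. Moreover, $\eta(x)\cap G_i$ is the union of the subgraphs $\eta_i(x')$ over those $x'\in V(F_i)\cup E(F_i)$ with image $x$.
\end{thm}
\Proof
Let $R^*=\bigcup R_i$, so that $R^*\cap V(G_i)=R_i$. Condition (B3) follows from \ref{sumfolio} and the remark about the tie graph.

In (B1), only the last assertion needs checking. A fibre of $\phi$ either is a fibre of some $\phi_i$, or lies within distance $L$ of a component of the tie graph. So it has diameter at most $(d+2)L$ in $G$. Each edge of $Q$ comes from some $Q_i$, so the fibres over its ends are at distance at most $L$. This gives (B1) with constant $(2d+5)L$.

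If a vertex $r$ of $\eta_j(x')$ lies in $G_i$, where $i\ne j$, then $r\in R_i\cap R_j$, and so $x'=r_{F_j}$ is identified with $r_{F_i}$. This gives the last statement of the theorem, and shows that the subgraphs $\eta(x)$ are pairwise disjoint. They are connected, since $\eta_i(r_{F_i})$ and $\eta_j(r_{F_j})$ both contain $r$. Also $\eta(v),\eta(e)$ are joined by an edge whenever $v$ is an end of $e$.

\step{1}{If $r\in R^*$ and $\dist_G(r,\eta(x))\le c$, then $r$ belongs to $\eta(x)$.}
Choose a counterexample $r$ as close to $\eta(x)$ as possible, and a shortest path $P$ from $r$ to $\eta(x)$. No internal vertex of $P$ is in $R^*$, so $P$ lies in a single $G_i$. Thus $r\in R_i$, and $\dist_{G_i}(r,\eta_i(x'))\le c$ for some $x'$ with image $x$. By (B2) for $G_i$, we must have $x'=r_{F_i}$, and so $r$ belongs to $\eta(x)$, a contradiction. This proves (1).

\medskip
By (1), each $r\in R^*$ has distance more than $c$ from $\eta(e)$ for every edge $e$ of $F$. Also by (1), a path of length at most $c$ between two different branch sets $\eta(x),\eta(y)$ avoids $R^*$. It therefore lies in a single $G_i$, and so $x,y$ are a vertex and an edge incident with it. Hence (B2) holds. This proves \ref{sum}.\bbox

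\section{Chains, and a sketch of what remains}

Let $G$ be the union of edge-disjoint subgraphs $G_1,\ldots,G_m$, and let $Z,S_0,\ldots,S_m$ be pairwise disjoint subsets of $V(G)$. We call this a {\em $k$-chain}, with {\em links} $G_i$, {\em hub} $Z$ and {\em joints} $S_i$, if:
\begin{itemize}
\item $|Z\cup S_i|\le k$ for $0\le i\le m$;
\item $Z\cup S_{i-1}\cup S_i\subseteq V(G_i)$ for $1\le i\le m$; and
\item for $i<j$, the set $V(G_i\cap G_j)$ equals $Z\cup S_i$ if $j=i+1$, and equals $Z$ otherwise.
\end{itemize}
We use the same definition for auxiliary graphs, and for chains indexed by $\mathbb Z$. For $p<q$ let $G[p,q]=G_{p+1}\cup\cdots\cup G_q$, and let $G[p,p]$ be the edgeless graph on $Z\cup S_p$. The graphs $G[0,i]$ and $G[i,m]$ have union $G$, and their common vertices are those of $Z\cup S_i$. Consequently:

\begin{thm}\label{cross}
If $p<q$, every path of $G\setminus Z$ from $G[0,p]$ to $G[q,m]$ has a subpath in $G[p,q]$ from $S_p$ to $S_q$. It meets each of $S_p,\ldots,S_q$, and so has length at least $q-p$.
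\end{thm}

By a blueprint {\em for $G[p,q]$} (and in particular, for a link) we mean one for $(G[p,q],Z\cup S_p\cup S_q)$. A {\em spine} of such a blueprint $(Q,\phi,F,\eta)$ is a vertex of $Q$ that carries a label from $S_p$ and a label from $S_q$, but none from $Z$.

Here is the plan. A connected graph of bounded line-width is a chain whose links have smaller width once the joints are deleted, so by induction the links have blueprints. We would like to take their sum. The trouble is that spines of consecutive links may be identified, and then an arbitrarily long stretch of $G$ collapses to one vertex of $Q$. For instance, this happens to the handle of a comb that has a long tooth at each vertex of the handle.

So at bounded intervals we must replace each spine by an edge. In $F$, the new edge needs a piece of the handle to itself, and the teeth attached to that piece have to be cut off. In $Q$ we cannot cut them off, since $Q$ must stay quasi-isometric to $G$. We will find a place where this difference between $Q$ and $F$ has no effect on their small minors. In doing so we use the following lemma twice.

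\begin{thm}\label{pigeon}
Let $k\ge0$ and $n,g\ge1$. Suppose that $f(p,q)\in\{0,\ldots,k\}$ for all integers $0\le p<q\le gn^{k+1}$, and $f(p',q')\ge f(p,q)$ whenever $p\le p'<q'\le q$. Then there are $t_0<\cdots<t_n$ in this range such that $t_j-t_{j-1}\ge g$ and $f(t_{j-1},t_j)=f(t_0,t_n)$ for $1\le j\le n$.
\end{thm}
\Proof
Divide the interval into $n$ equal parts. If $f$ is larger on some part than on the whole, pass to that part and repeat. We pass to a part at most $k$ times, so the parts in the final division have length at least $g$. This proves \ref{pigeon}.\bbox

\section{The splitting lemma}

This section involves only ordinary minors. Let $Q$ be the union of a $k$-chain with $m$ links, hub $W$ and joints $T_0,\ldots,T_m$, and let $A\subseteq W$. To {\em split $A$} is to replace each $a\in A$ by two vertices $a^-,a^+$, joined by a new edge, and to move each end of an edge at $a$ to one of $a^-,a^+$.

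For $0<p<q<m$, we define $Q\langle p,q\rangle$ as follows. First delete the edges of $Q[p,q]$ that have an end in $A$. Then split $A$, so that the edges of $Q[0,p]$ use the vertices $a^-$, and the edges of $Q[q,m]$ use the vertices $a^+$. Let $A^-=\{a^-:a\in A\}$, define $A^+$ similarly, and put
$$\Lambda=T_0\cup T_m\cup(W\setminus A)\cup A^-\cup A^+.$$
We regard all these graphs as $\Lambda$-graphs, in which each member of $\Lambda$ labels itself.

\begin{thm}\label{split}
For all $k,g\ge1$ there exists $m$ with the following property. Given $Q$ and $A$ as above, there are $0<p<q<m$ with $q-p\ge g$, and a graph $Q'$ obtained from $Q$ by splitting $A$ (deleting no edges), such that $Q'\preceq Q\langle p,q\rangle$.
\end{thm}

The proof looks for a repeated folio along a sequence of linked separations. This device is familiar from work on the size of excluded minors, such as Lagergren's~\cite{lagergren}.

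\bigskip
\Proof
Choose $M$ such that for each set $R$ with $|R|\le 2k$, there are at most $M$ non-isomorphic simple $R$-graphs with at most $h$ unlabelled vertices. Let $n=2M+3$ and $m=gn^{k+1}$.

Let $f(p,q)$ be the maximum number of disjoint paths of $Q[p,q]$ from $W\cup T_p$ to $W\cup T_q$. By \ref{cross}, $f$ satisfies the hypothesis of \ref{pigeon}; let $t_0,\ldots,t_n$ be as in its conclusion. Let $\mac P$ be a set of $f(t_0,t_n)$ disjoint minimal paths of $Q[t_0,t_n]$ from $W\cup T_{t_0}$ to $W\cup T_{t_n}$. Each vertex of $W$ forms a one-vertex member of $\mac P$.

For each odd $j\le n$, apply Menger's theorem in $Q[t_{j-1},t_j]$. Since $f(t_{j-1},t_j)=|\mac P|$, we obtain edge-disjoint subgraphs $C_j,D_j$ with union $Q$, such that
$$Q[0,t_{j-1}]\subseteq C_j\subseteq Q[0,t_j],\qquad Q[t_j,m]\subseteq D_j\subseteq Q[t_{j-1},m],\qquad |V(C_j\cap D_j)|=|\mac P|.$$
Each $P\in\mac P$ begins in $C_j$ and ends in $D_j$, so it has exactly one vertex $x_j(P)$ in $C_j\cap D_j$. The part of $P$ up to this vertex lies in $C_j$, and the rest lies in $D_j$.

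For odd $j\le n-2$ we have $C_j\subseteq C_{j+2}$ and $V(C_j\cap D_{j+2})=W$. Let $\mac P_j$ consist of the subpaths from $x_j(P)$ to $x_{j+2}(P)$ of those $P\in\mac P$ that avoid $W$. Each member of $\mac P_j$ lies in $C_{j+2}$, has only its first vertex in $C_j$, and has only its last vertex in $D_{j+2}$.

Make each $C_j$ a $(T_0\cup\mac P)$-graph, in which the members of $T_0$ label themselves and $P$ labels $x_j(P)$.

\step{1}{There is an odd $j\le n-2$ with $C_{j+2}\preceq C_j$.}
Contracting the paths in $\mac P_j$ shows that $C_j$ is a minor of $C_{j+2}$. Thus the sets of simple minors of $C_1,C_3,\ldots,C_n$ with at most $h$ unlabelled vertices form a nested sequence. There are $M+2$ sets, each of size at most $M$, so two consecutive ones are equal. This proves (1).

\medskip
Fix this $j$, and let $p=t_j$ and $q=t_{j+1}$. Let $Q'$ be obtained from $Q$ by splitting $A$, so that the edges of $C_{j+2}$ use $A^-$ and the edges of $D_{j+2}$ use $A^+$.

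Let $D$ be obtained from $D_{j+2}$ by renaming each $a\in A$ as $a^+$, and attaching a new leaf $a^-$ to it. Make $D$ a $(T_m\cup A^+\cup\mac P)$-graph as follows. The members of $T_m\cup A^+$ label themselves; for $a\in A$, the one-vertex path $a$ labels $a^-$; and every other $P\in\mac P$ labels $x_{j+2}(P)$. Then $Q'=C_{j+2}\oplus D$, and the one-vertex members of $\mac P$ play the role of the labels in $(W\setminus A)\cup A^-$. By (1) and \ref{sumfolio},
$$Q'\preceq C_j\oplus D$$
as $\Lambda$-graphs.

Since $C_j\subseteq Q[0,p]$ and $D_{j+2}\subseteq Q[q,m]$, the graph $Q\langle p,q\rangle$ includes copies of $C_j$ and $D$, which meet precisely in $(W\setminus A)\cup A^-$. It also includes the paths in $\mac P_j$, because they avoid $A$. Contracting these paths shows that $C_j\oplus D$ is a minor of $Q\langle p,q\rangle$. This proves \ref{split}.\bbox

\section{Breaking the spines}

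Now we bring distances back.

\begin{thm}\label{break}
For all $k,L\ge1$ there exist $N$ and $L'\ge L$ with the following property. Let $G$ be the union of a $k$-chain with $N$ links, each of which has an $L$-blueprint. Then for some $0\le s<t\le N$, there is an $L'$-blueprint for $G[s,t]$ with no spine.
\end{thm}
\Proof
Let $m$ satisfy \ref{split} for $k$ and $g=3c+6$. Define
$$N=m^{k+1},\qquad L_1=(2k(N+1)+5)L,\qquad L'=2L_1+1.$$
Let the hub be $Z$ and the joints $S_0,\ldots,S_N$. For $p<q$, the blueprints of $G_{p+1},\ldots,G_q$ have a tie graph $\Gamma[p,q]$ with at most $k(N+1)$ vertices. So by \ref{sum} their sum is an $L_1$-blueprint for $G[p,q]$. Let $f(p,q)\le k$ be the number of its spines. Equivalently, $f(p,q)$ counts the components of $\Gamma[p,q]$ that meet $S_p$ and $S_q$ but not $Z$.

Let $p\le p'<q'\le q$. An edge of $\Gamma[p,q]\setminus Z$ arising from $G_i$ has both ends in $S_{i-1}\cup S_i$. Hence each component counted by $f(p,q)$ contains a path from $S_{p'}$ to $S_{q'}$, and a minimal such path lies in $\Gamma[p',q']$. So this component includes one that is counted by $f(p',q')$, and therefore $f(p',q')\ge f(p,q)$.

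By \ref{pigeon}, there are $t_0<\cdots<t_m$ with $f(t_{i-1},t_i)=f(t_0,t_m)$ for each $i$. We will take $s=t_0$ and $t=t_m$. To simplify notation, rename $G[t_0,t_m]$ as $G$, rename $G[t_{i-1},t_i]$ as $G_i$, and rename $S_{t_i}$ as $S_i$. Since sums can be formed in stages, we now have:
\begin{itemize}
\item a $k$-chain $G_1,\ldots,G_m$ with union $G$, and a blueprint $(Q_i,\phi_i,F_i,\eta_i)$ for each link;
\item their sum $(Q,\phi,F,\eta)$, which is an $L_1$-blueprint for $G$, with set of spines $A$, say; and
\item exactly $|A|$ spines in each $Q_i$.
\end{itemize}
Put $W=\phi(Z)\cup A$, and $T_i=\phi(S_i)\setminus W$ for $0\le i\le m$.

\step{1}{For each $i$, the spines of $Q_i$ map bijectively onto $A$. The images of $Q_1,\ldots,Q_m$ in $Q$ form a $k$-chain with hub $W$ and joints $T_0,\ldots,T_m$.}
Suppose that $x\in(\phi(S_{i'})\cap\phi(S_{i''}))\setminus\phi(Z)$, where $i'<i\le i''$. The corresponding component of the tie graph avoids $Z$, so it has an edge between $S_{i-1}$ and $S_i$. Thus $x$ is the image of a spine of $Q_i$. This applies to every $x\in A$, and $Q_i$ has only $|A|$ spines, so the first assertion holds. It follows that $A\subseteq\phi(S_i)$ for $0\le i\le m$, and that every $x$ as above is in $A$. Hence $T_0,\ldots,T_m$ are pairwise disjoint, and $W\cup T_i=\phi(Z\cup S_i)$ has size at most $k$. Finally, if $i\ne j$, a vertex outside $W$ that lies in the images of both $Q_i$ and $Q_j$ belongs to $(T_{i-1}\cup T_i)\cap(T_{j-1}\cup T_j)$. This proves (1).

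\medskip
For $r\in Z\cup S_0\cup\cdots\cup S_m$, let us give $r_Q$ and $r_F$ the same name; this is consistent, since both correspond to the component of the tie graph containing $r$. Then the images of $F_1,\ldots,F_m$ in $F$ also form a $k$-chain with hub $W$ and joints $T_0,\ldots,T_m$.

Apply \ref{split} to $Q$ and $A$, obtaining $p,q$ and $Q'$, and let $F'=F\langle p,q\rangle$. Let $R=Z\cup S_0\cup S_m$. We make each of $Q'$, $Q\langle p,q\rangle$ and $F'$ an $R$-graph by the same rule. A label on $a\in A$ moves to $a^-$ if it is in $S_0$, and to $a^+$ if it is in $S_m$. Other labels stay where they are.

\step{2}{$Q'\preceq F'$ as $R$-graphs.}
The labelled vertices are exactly the members of $\Lambda$, so $Q'\preceq Q\langle p,q\rangle$ as $R$-graphs, by \ref{split}. Let $K$ be the matching with edges $a^-a^+$ $(a\in A)$, where $a^-$ carries all $r\in S_0\cup\cdots\cup S_p$ with $\phi(r)=a$, and $a^+$ carries all $r\in S_q\cup\cdots\cup S_m$ with $\phi(r)=a$. Then $Q\langle p,q\rangle$ is the sum of:
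\begin{itemize}
\item $K$;
\item the graphs $Q_i$ with $i\le p$ or $i>q$; and
\item for $p<i\le q$, the graph obtained from $Q_i$ by deleting the vertices with image in $A$, together with their labels.
\end{itemize}
The graph $F'$ is the corresponding sum made from $K$ and the $F_i$. So $Q\langle p,q\rangle\preceq F'$, by (B3) for the links, \ref{delete} and \ref{sumfolio}. This proves (2).

\medskip
Next we construct a fat model of $F'$. Let $u=p+c+2$ and $v=q-c-2$; thus $v-u\ge c+2$. Fix $a\in A$, and write $B=\eta(a)$. Then $B$ meets every $S_i$. The vertices of $Z$ lie in the branch sets of other vertices of $F$, so $\dist_G(B,Z)>c$.

\step{3}{$B\cap G[0,u-1]$ is included in one component $B^-$ of $B\cap G[0,u]$, and $B\cap G[v+1,m]$ is included in one component $B^+$ of $B\cap G[v,m]$.}
By (1) and (B3), exactly one vertex $a_u$ of $F_u$ with image $a$ carries labels from both $S_{u-1}$ and $S_u$. Let $x$ be a vertex of $B\cap G[0,u-1]$, and let $P$ be a shortest path of $B$ from $x$ to $S_u$. Since $P$ avoids $Z$, it lies in $G[0,u]$, and by \ref{cross} it has a subpath in $G_u$ from $S_{u-1}$ to $S_u$. By the last statement of \ref{sum}, this subpath lies in a single branch set of $\eta_u$, which can only be $\eta_u(a_u)$. So $x$ belongs to the component of $B\cap G[0,u]$ that includes $\eta_u(a_u)$. The second assertion is symmetric. This proves (3).

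\medskip
Let $B^0$ be the interior of a shortest path of $B$ between $B^-$ and $B^+$. By (3), $B^0$ lies in $G[u-1,v+1]$. Every path of $G$ of length at most $c$ with an end in $B$ avoids $Z$, and so \ref{cross} gives
\begin{equation}\tag{$*$}
\dist_G(B^-,G[v,m])>c,\quad \dist_G(B^+,G[0,u])>c,\quad \dist_G(B^0,G[0,p]\cup G[q,m])>c.
\end{equation}
In particular $\dist_G(B^-,B^+)>c$, so $B^0$ is non-null. Define $\eta'(a^-)=B^-$, $\eta'(a^+)=B^+$ and $\eta'(a^-a^+)=B^0$. Do this for each $a\in A$, and let $\eta'$ agree with $\eta$ on all other vertices and edges of $F'$.

\step{4}{$F'$ and $\eta'$ satisfy (B2) for $(G,R)$.}
The branch sets are connected and pairwise disjoint, and there are edges joining $B^0$ to $B^-$ and to $B^+$. Let $e$ be an edge of $F$ incident with $a\in A$ that survives in $F'$. By symmetry we may assume that $e$ comes from $F_i$ where $i\le p$, so in $F'$ it is incident with $a^-$ and not with $a^+$. Some edge of $G_i$ joins $\eta(e)$ to $B\cap G_i$, and $B\cap G_i\subseteq B^-$ by (3). Since $\eta(e)\subseteq G[0,p]$, it has distance more than $c$ from both $B^+$ and $B^0$, by $(*)$. We have seen that $\dist_G(B^-,B^+)>c$. All other distance conditions are inherited from $\eta$, because $B^-,B^0,B^+\subseteq B$. Thus $\eta'$ is a $c$-fat model of $F'$.

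By (3), $S_0\cap V(B)\subseteq V(B^-)$ and $S_m\cap V(B)\subseteq V(B^+)$, so each $r\in R$ lies in $\eta'(r_{F'})$. Finally, $\dist_G(R,B^0)>c$ by $(*)$, and $R$ has distance more than $c$ from the branch sets of the old edges by (B2) for $\eta$. This proves (4).

\medskip
Define $\phi'(x)=\phi(x)$ if $\phi(x)\notin A$. If $\phi(x)=a\in A$, let $\phi'(x)=a^+$ when $x\in S_m$, and $\phi'(x)=a^-$ otherwise. Then $\phi'$ maps $V(G)$ onto $V(Q')$ and agrees with the labelling. Since $Q$ is obtained from $Q'$ by contracting the matching $\{a^-a^+:a\in A\}$, (B1) holds with constant $2L_1+1$. By (2) and (4), $(Q',\phi',F',\eta')$ is an $L'$-blueprint for $G$. It has no spine, because for each $a\in A$ the labels from $S_0$ and from $S_m$ have been separated. This proves \ref{break}.\bbox

\section{Induction on the width}\label{sec:induction}

The set $Z$ in the next statement is needed for the induction.

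\begin{thm}\label{induction}
For all $k,z\ge0$ there exists $L$ with the following property. If $Z\subseteq V(G)$ with $|Z|\le z$, and $G\setminus Z$ has a line-decomposition with all bags of size at most $k$, then $(G,Z)$ has an $L$-blueprint.
\end{thm}
\Proof
We use induction on $k$, for all $z$ at once. If $k=0$ then $V(G)=Z$. Let $Q=F$ be the edgeless graph whose vertices are the components of $G$. With the natural $\phi$ and $\eta$, this is a $(z+1)$-blueprint.

Now let $k\ge1$, and assume first that $G\setminus Z$ is non-null and connected. All constants below depend only on $k,z,h,c$.

\step{1}{$G$ is the union of a $(k+z)$-chain $(G_i:i\in\mathbb Z)$ with hub $Z$, and with joints $S_i$ of size at most $k$, such that each $G_i\setminus(Z\cup S_{i-1}\cup S_i)$ has a line-decomposition with bags of size at most $k-1$.}
Let $(B_t:t\in T)$ be the given decomposition, with its empty bags discarded. By Zorn's lemma there is a maximal $T'\subseteq T$ whose bags are pairwise disjoint. A path of $G\setminus Z$ between two bags meets all the bags between them, so only finitely many members of $T'$ lie between any two. Hence we can number $T'$ in increasing order as $(t_i:i\in I)$, where $I$ is an interval of $\mathbb Z$. Let $S_i=B_{t_i}$ for $i\in I$, and $S_i=\emptyset$ otherwise.

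Let $U_i=\{t\in T:t_{i-1}\le t\le t_i\}$. If one of $t_{i-1},t_i$ is undefined we omit that inequality, and if both are undefined we put $U_i=\emptyset$. By the maximality of $T'$, each bag $B_t$ meets some $S_j$, and then $t\in U_j\cup U_{j+1}$. So the sets $U_i$ cover $T$.

Let $V(G_i)=Z\cup\bigcup_{t\in U_i}B_t$, and assign each edge of $G$ to one $G_i$ that contains both its ends. If $i<j$, every vertex of $G_i\cap G_j$ outside $Z$ lies in $S_i\cap S_{j-1}$, so this is a chain. For $t\in U_i$, the bag $B_t$ meets some $S_j$, and necessarily $j\in\{i-1,i\}$. Hence the sets $B_t\setminus(S_{i-1}\cup S_i)$ $(t\in U_i)$ have size at most $k-1$, and they form the required decomposition. This proves (1).

\medskip
By the inductive hypothesis for $k-1$ and $z+2k$, every link has an $L_0$-blueprint, for some constant $L_0$. Let $N,L'$ satisfy \ref{break} for $k+z$ and $L_0$. Divide the chain into groups of $N$ consecutive links. Apply \ref{break} to each group, and merge the links of the resulting $G[s,t]$ into one. We obtain a new chain in which every link has an $L'$-blueprint, and among any $2N$ consecutive links there is one whose blueprint has no spine. Let $\Gamma$ be the tie graph of these blueprints.

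\step{2}{Every component of $\Gamma$ has diameter at most $(3z+1)(2Nk+1)$.}
Let $Z^+$ consist of $Z$ and its neighbours in $\Gamma$. If the blueprint of a link has no spine, then each edge of $\Gamma$ between the two joints of that link has its ends in $Z^+$. Thus each component of $\Gamma\setminus Z^+$ meets at most $2N$ joints, and has at most $2Nk$ vertices. A shortest path in $\Gamma$ contains at most three vertices equal or adjacent to any given vertex, so it has at most $3z$ vertices in $Z^+$. Deleting them leaves at most $3z+1$ subpaths, each with at most $2Nk$ vertices. This proves (2).

\medskip
By (2) and \ref{sum}, $(G,Z)$ has an $L_1$-blueprint, for some constant $L_1\ge z+1$.

For general $G$, take $G[Z]$ and, for each component $K$ of $G\setminus Z$, the subgraph with vertex set $V(K)\cup Z$ formed by the edges with an end in $K$. Each of these has an $L_1$-blueprint with label set $Z$. Their tie graph has at most $z$ vertices, so \ref{sum} gives a $(2z+5)L_1$-blueprint for $(G,Z)$. This proves \ref{induction}.\bbox

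\noindent{\bf Proof of \ref{bounded}.}\ \
We may assume that $h,c\ge1$. By \ref{induction}, $(G,\emptyset)$ has an $L$-blueprint $(Q,\phi,F,\eta)$, where $L$ depends only on $k,h,c$. Then $\phi$ is an $(L,L)$-quasi-isometry to the simple graph underlying $Q$. Each minor of that graph with at most $h$ vertices is a minor of $F$, and hence a $c$-fat minor of $G$. This proves \ref{bounded}.\bbox

\section{Back to forests}\label{sec:forests}

From now on all graphs are simple again. We need two known facts about fat minors, and include their short proofs since definitions vary slightly. The {\em power} $G^d$ has vertex set $V(G)$, with distinct vertices adjacent when their distance in $G$ is at most $d$. The first bullet below is from~\cite{DHIM}, as is the idea of rescaling by taking powers; the second is from~\cite{GP}.

\begin{thm}\label{transfer}
Let $c,d\ge1$.
\begin{itemize}
\item Every $3$-fat minor of $G^d$ is a $d$-fat minor of $G$.
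\item For all $L,C$ there exists $c'$ such that if $G$ admits an $(L,C)$-quasi-isometry to $G'$, then each $c'$-fat minor of either graph is a $c$-fat minor of the other.
\end{itemize}
\end{thm}
\Proof
Suppose that a map $\psi:V(G_1)\to V(G_2)$ takes adjacent vertices to vertices at distance at most $a$, and takes vertices at distance more than $c'$ to vertices at distance more than $2a+c$. Let $\eta$ be a $c'$-fat model of $J$ in $G_1$. Let $N(x)$ be the subgraph of $G_2$ induced on the vertices within distance $a$ of $\psi(V(\eta(x)))$. These subgraphs are connected, $N(v)$ meets $N(e)$ when $v$ is an end of $e$, and all other pairs are at distance more than $c$. Replace each $N(uv)$ by the interior of a shortest path of $N(uv)$ between $N(u)$ and $N(v)$. This yields a $c$-fat model of $J$ in $G_2$.

For the first bullet, use the identity map from $G^d$ to $G$, with $a=c=d$ and $c'=3$. For the second, we may assume that $L,C$ are integers. The quasi-isometry $\phi$ itself qualifies as $\psi$, with $a=L+C$ and $c'=L(2a+c)+C$. In the other direction, choose $\psi(y)\in V(G)$ with $\dist_{G'}(\phi(\psi(y)),y)\le C$ for each $y\in V(G')$. This qualifies with $a=L(2C+1)+C$ and $c'=L(2a+c)+3C$. This proves \ref{transfer}.\bbox

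The {\em $1$-subdivision} of $J$ is obtained by subdividing every edge once. The next result is a version of~\cite[Lemma 5.3]{GP}.

\begin{thm}\label{subdivide}
If $c\ge1$ and $J$ is a $5c$-fat minor of $G$, then the $1$-subdivision of $J$ is a $c$-fat minor of $G$.
\end{thm}
\Proof
Let $\eta$ be a $5c$-fat model of $J$. We keep the branch sets of the vertices of $J$. Let $e=uv$ be an edge, to be subdivided by $w$, and let $P$ be a path from $\eta(u)$ to $\eta(v)$ with interior in $\eta(e)$. Let $x$ be the last vertex of $P$ within distance $2c$ of $\eta(u)$, and let $x_0,\ldots,x_{2c}=x$ be the vertices of a shortest path from $\eta(u)$ to $x$. Represent $uw$ by the path $x_1\cdots x_c$, represent $w$ by $x_{c+1}\cdots x_{2c}$, and represent $wv$ by the interior of the part of $P$ from $x$ to $\eta(v)$.

The vertices in the branch sets of $u,uw,w,wv,v$ have distances from $\eta(u)$ that are respectively zero, in $[1,c]$, in $[c+1,2c]$, more than $2c$, and more than $5c$. So nonconsecutive ones among these five branch sets are at distance more than $c$. Each new branch set lies within distance $2c$ of $\eta(e)$, so all remaining pairs that should be far apart are at distance more than $5c-4c$. This proves \ref{subdivide}.\bbox

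To make the error additive we use the following theorem of Nguyen, Scott and Seymour~\cite[2.1]{NSS2}.

\begin{thm}\label{additive}
For all $L,C,k$ there is an integer $C'$ with the following property. Let $\phi$ be an $(L,C)$-quasi-isometry from $G$ to a graph $Q$ of line-width at most $k$. Then the edges of $Q$ can be given lengths $w(e)\in\{0,\ldots,C'\}$ so that, with distance in $Q$ measured by these lengths, $\phi$ is a $(1,C')$-quasi-isometry.
\end{thm}

\noindent{\bf Proof of \ref{family}.}\ \
Consider the finite graphs that have a subdivision with a minor in $\mac H$, and let $\mac J$ be the set of minor-minimal ones, up to isomorphism. By the graph minor theorem~\cite{GM20}, $\mac J$ is finite. If a graph has no minor in $\mac J$, then none of its subdivisions has a minor in $\mac H$. (This holds for infinite graphs too, since a finite minor is a minor of a finite subgraph.) Some member of $\mac J$ is a forest; let $T$ be a finite tree with at least two vertices that includes it.

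Choose $s$ such that for each $J\in\mac J$, taking the $1$-subdivision $s$ times in succession yields a graph with a minor in $\mac H$. Let $G,c$ be as in the theorem, and put $d=5^sc$. By \ref{subdivide}, no member of $\mac J$ is a $d$-fat minor of $G$. So by \ref{transfer}, no member of $\mac J$ is a $3$-fat minor of $G^d$, and therefore neither is $T$.

The constants in this paragraph depend only on $\mac H$. By \ref{nss}, $G^d$ admits a quasi-isometry to a graph $G_1$ of bounded line-width. By \ref{transfer}, there is a constant $c_1$ such that no member of $\mac J$ is a $c_1$-fat minor of $G_1$. By \ref{bounded}, with $h=\max_{J\in\mac J}|V(J)|$, the graph $G_1$ admits a quasi-isometry to a graph $Q$ with no minor in $\mac J$. Let $\phi$ be the composite quasi-isometry from $G^d$ to $Q$. By \ref{brst}, $Q$ has line-width at most $|V(T)|-2$. So \ref{additive} applies to $\phi$, and gives $C'$ and $w$.

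Form $G'$ from $Q$ by replacing each edge $e$ with $w(e)>0$ by a path of length $d\,w(e)$, contracting the edges with $w(e)=0$, and taking the underlying simple graph. Every subdivision of $G'$ is a minor of a subdivision of $Q$, and so has no minor in $\mac H$.

Let $\phi'(v)$ be the image of $\phi(v)$ in $G'$. For $u,v$ in the same component of $G$, both $\dist_{G'}(\phi'(u),\phi'(v))$ and $\dist_G(u,v)$ are close to $d\cdot\dist_{G^d}(u,v)$: the first differs from it by at most $dC'$, and the second by at most $d$. Vertices in different components of $G$ map to different components of $G'$. Finally, each vertex of $G'$ is within distance $2dC'$ of the image of $\phi'$. Thus $\phi'$ is a $(1,\lambda c)$-quasi-isometry, where $\lambda=5^s(2C'+1)$. This proves \ref{family}, and hence \ref{main}.\bbox

If $G$ is finite, we can take $G'$ to be finite. To see this, keep the image of $\phi'$ and a shortest path between each two of its vertices (when there is one). Then add a shortest path from each vertex kept so far to the image of $\phi'$, and discard everything else.

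For the lower bounds, note that if each edge of a graph $J$ is replaced by a path of length at least $3c'+3$, then the resulting graph has $J$ as a $c'$-fat minor.

\bigskip
\noindent{\bf Proof of \ref{width}.}\ \
Apply \ref{family} with $\mac H=\{H\}$. Every finite subgraph of $G'$ has path-width at most $p(H)$, so $G'$ has line-width at most $p(H)$. Conversely, let $J$ be a graph attaining $p(H)$. Its subdivisions have no $H$ minor, and so no fat one. But given $L,C$, every $(L,C)$-quasi-isometry from a sufficiently long subdivision of $J$ has a target with a $J$ minor, by \ref{transfer}. So no $k<p(H)$ satisfies \ref{nss}.

The bound $p(H)\le|V(H)|-2$ follows from \ref{brst}. If $H$ has $m$ leaves, it is a subdivision of a tree $H_0$ with at most $2m-2$ vertices. Every graph with an $H_0$ minor has a subdivision with an $H$ minor, so $p(H)\le 2m-4$ by \ref{brst}. On the other hand, a graph with an $H$ minor has a subtree with at least $m$ leaves, while a subdivided edge (with its ends) contains at most two leaves of any subtree. Hence $p(H)$ is at least the path-width of any connected graph with fewer than $m/2$ edges, and cubic expanders give $p(H)=\Omega(m)$. This proves \ref{width}.\bbox

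Let us also check that the error in \ref{main} has the right order. Suppose that $H$ has an edge, and let $G$ be obtained from $H$ by replacing each edge by a path of length $\ell=\lfloor c/|V(H)|\rfloor\ge1$. The components of $G$ have diameter at most $c$, so $H$ is not a $c$-fat minor of $G$. If $C$ is an integer and $\ell\ge 9C+12$, then $H$ is a $(3C+3)$-fat minor of $G$. The proof of \ref{transfer} then shows that the target of every $(1,C)$-quasi-isometry from $G$ has an $H$ minor. So the error must be at least linear in $c$.

\section{Graph searching}\label{sec:search}

In this section graphs are finite. The following definitions are those of~\cite{NSS3}, in slightly different notation. A {\em search} of $G$ is a sequence $(X_1,D_1),\ldots,(X_n,D_n)$ of pairs of disjoint subsets of $V(G)$, beginning with $(\emptyset,V(G))$ and ending with $(\emptyset,\emptyset)$, such that:
\begin{itemize}
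\item all neighbours of vertices in $D_i$ lie in $X_i\cup D_i$; and
\item for $i<n$, $D_i\subseteq X_{i+1}\cup D_{i+1}$, and one of $X_i,X_{i+1}$ includes the other.
\end{itemize}
Thus $X_i$ is occupied by the searchers, and $D_i$ is where a fugitive might be hiding. A set has {\em quasi-size} at most $(a,b)$ if it is covered by at most $a$ balls of radius $b$ in $G$. The graph $G$ is {\em $(a,b)$-searchable} if it has a search in which each $X_i$ has quasi-size at most $(a,b)$. It has {\em quasi-line-width} at most $(a,b)$ if it has a line-decomposition in which each bag has quasi-size at most $(a,b)$; this corresponds to a monotone search.

Nguyen, Scott and Seymour~\cite{NSS3} showed that $(a,b)$-searchable graphs have quasi-line-width at most $(a',b')$, for some $a',b'$ depending on $a,b$, and asked whether $a'=a$ is possible. It is:

\begin{thm}\label{search}
For each $a\ge1$ there exists $\mu$ such that for all $b\ge1$, every $(a,b)$-searchable graph has quasi-line-width at most $(a,\mu b)$.
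\end{thm}

For $E\subseteq E(J)$, let $\delta(E)$ be the set of vertices of $J$ incident both with an edge in $E$ and with an edge not in $E$. We say that $J$ has {\em linear-width} at most $a$ if its edges can be ordered so that $|\delta(E)|\le a$ for each initial segment $E$. (This should not be confused with line-width.) We need the monotonicity theorem for ``crusades'' of Bienstock and Seymour~\cite{BS}:

\begin{thm}\label{crusade}
Let $E_1,\ldots,E_n\subseteq E(J)$, with $E_1=\emptyset$ and $E_n=E(J)$. If $|\delta(E_i)|\le a$ for all $i$, and $|E_{i+1}\setminus E_i|\le1$ for all $i<n$, then $J$ has linear-width at most $a$.
\end{thm}

\begin{thm}\label{fatsearch}
If $G$ is $(a,b)$-searchable, and the $1$-subdivision of $J$ is a $2b$-fat minor of $G$, then $J$ has linear-width at most $a$.
\end{thm}
\Proof
Let $(X_1,D_1),\ldots,(X_n,D_n)$ be a search showing that $G$ is $(a,b)$-searchable. We may assume that $|D_i\setminus D_{i+1}|\le1$ for all $i<n$. Indeed, if $X_{i+1}\subseteq X_i$ then $D_i\subseteq D_{i+1}$. Otherwise we can insert the pairs $(X,D_i\setminus X)$, where $X$ grows from $X_i$ to $X_{i+1}$ one vertex at a time.

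Let $J^*$ be obtained from $J$ by replacing each edge $e$ by a path $P_e$ of length four. The fat model provides disjoint connected subgraphs $\eta(x)$ $(x\in V(J^*))$ of $G$. Two of them are joined by an edge if the corresponding vertices are adjacent, and otherwise they are at distance more than $2b$.

Call $x\in V(J^*)$ {\em dirty} at time $i$ if $V(\eta(x))\subseteq D_i$, and let $Y_i$ be the set of $x$ such that $\eta(x)$ meets $X_i$. Each neighbour of a dirty vertex is dirty or in $Y_i$. Since $X_i$ is covered by $a$ balls of radius $b$, every stable subset of $Y_i$ has size at most $a$.

Let $E_i$ be the set of $e\in E(J)$ such that no internal vertex of $P_e$ is dirty at time $i$. Then $E_1=\emptyset$ and $E_n=E(J)$. At each step at most one vertex ceases to be dirty, so $|E_{i+1}\setminus E_i|\le1$. By \ref{crusade}, it remains to show that $|\delta(E_i)|\le a$. For each $v\in\delta(E_i)$, choose $y_v\in Y_i$ as follows.
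\begin{itemize}
\item If $v$ is dirty, take $e\in E_i$ incident with $v$, and let $y_v$ be the neighbour of $v$ in $P_e$.
\item Otherwise, take $e\notin E_i$ incident with $v$, follow $P_e$ from $v$, and let $y_v$ be the vertex just before the first dirty one. (Possibly $y_v=v$.)
\end{itemize}
In both cases $\dist_{J^*}(v,y_v)\le2$. Suppose that $u\ne v$, and $y_u,y_v$ are equal or adjacent. Then $uv$ is an edge $e$ of $J$, both $y_u$ and $y_v$ are internal vertices of $P_e$, and one of them, say $y_v$, is its middle vertex. So $y_v$ was chosen by the second rule, which means that $e\notin E_i$ and the neighbour of $u$ in $P_e$ is dirty. But then neither rule can choose $y_u$ in the interior of $P_e$, a contradiction. Hence the vertices $y_v$ are distinct and form a stable subset of $Y_i$. This proves \ref{fatsearch}.\bbox

\noindent{\bf Proof of \ref{search}.}\ \
We begin by relating linear-width to line-decompositions.

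\step{1}{Every graph $J$ of linear-width at most $a$ has a line-decomposition whose bags have size at most $a+2$ and quasi-size at most $(a,1)$.}
We may treat the components separately, and so may assume that $J$ is connected and has at least two edges. Let $e_1,\ldots,e_n$ be an order showing that the linear-width is at most $a$, and let $E_i=\{e_1,\ldots,e_i\}$. Regarding $e_i$ as a pair of vertices, put
$$B_i=\delta(E_{i-1})\cup e_i=\delta(E_i)\cup e_i.$$
A vertex $v$ lies in $B_i$ exactly when $e_i$ lies between the first and last edges incident with $v$ (inclusive), so this is a line-decomposition. Some end of $e_i$ has degree at least two, and so lies in $\delta(E_{i-1})$ or in $\delta(E_i)$. The balls of radius one centred on that set cover $B_i$. This proves (1).

\medskip
Let $\mac H$ be the set of $1$-subdivisions of graphs with linear-width more than $a$. Trees have unbounded path-width, so by (1), $\mac H$ contains a tree. Let $\lambda$ be as in \ref{family}, let $G$ be $(a,b)$-searchable, and put $C=2\lambda b$. By \ref{fatsearch} and \ref{family}, there is a $(1,C)$-quasi-isometry $\phi$ from $G$ to a finite graph $G'$ whose $1$-subdivision is not in $\mac H$. Thus $G'$ has linear-width at most $a$. Let $(B_i)$ be a decomposition of $G'$ as in (1), and define
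$$A_i=\{v\in V(G):\dist_{G'}(\phi(v),B_i)\le C+1\}.$$
Balls in $G'$ are connected, so for each $v$ the set $\{i:v\in A_i\}$ is a nonempty interval. If $uv\in E(G)$ and $\phi(u)\in B_i$, then $u,v\in A_i$. Hence $(A_i)$ is a line-decomposition of $G$. Each $A_i$ is covered by the preimages of at most $a$ balls of radius $C+2$ in $G'$, and each such preimage has diameter at most $3C+4$ in $G$. So we may take $\mu=6\lambda+4$. This proves \ref{search}.\bbox

\begin{thebibliography}{99}

\bibitem{ABBD} S. Albrechtsen, M. Bonamy, R. Bourneuf and J. Davies, ``The coarse Erd\H{o}s--P\'osa theorem'', arXiv:2609.29414.

\bibitem{K2t} S. Albrechtsen, M. Distel and A. Georgakopoulos, ``Excluding $K_{2,t}$ as a fat minor'', preprint, 2025.

\bibitem{small} S. Albrechtsen, M. Distel and A. Georgakopoulos, ``Small counterexamples to the fat minor conjecture'', arXiv:2601.05761.

\bibitem{K4} S. Albrechtsen, R. Jacobs, P. Knappe and P. Wollan, ``A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs'', arXiv:2408.15335.

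\bibitem{BRST} D. Bienstock, N. Robertson, P. Seymour and R. Thomas, ``Quickly excluding a forest'', {\em J. Combin. Theory Ser. B} {\bf 52} (1991), 274--283.

\bibitem{BS} D. Bienstock and P. Seymour, ``Monotonicity in graph searching'', {\em J. Algorithms} {\bf 12} (1991), 239--245.

\bibitem{CV} D. Chakraborty and Y. Vax\`es, ``Additive quasi-isometry via rooted graph partitions and layering partition'', arXiv:2609.36186.

\bibitem{subtrees} M. Chudnovsky, T. Nguyen, A. Scott and P. Seymour, ``The vertex sets of subtrees of a tree'', preprint, 2025.

\bibitem{DHIM} J. Davies, R. Hickingbotham, F. Illingworth and R. McCarty, ``Fat minors cannot be thinned (by quasi-isometries)'', {\em Anal. Geom. Metr. Spaces} {\bf 14} (2026), 20250036.

\bibitem{DNSS} A. Divoux, T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. V. The coarse Menger conjecture in bounded path-width'', preprint, 2025.

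\bibitem{GP} A. Georgakopoulos and P. Papasoglu, ``Graph minors and metric spaces'', {\em Combinatorica} {\bf 45} (2025), Paper 33.

\bibitem{lagergren} J. Lagergren, ``Upper bounds on the size of obstructions and intertwines'', {\em J. Combin. Theory Ser. B} {\bf 73} (1998), 7--40.

\bibitem{manning} J. F. Manning, ``Geometry of pseudocharacters'', {\em Geom. Topol.} {\bf 9} (2005), 1147--1185.

\bibitem{NSS2} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. II. Path-width and additive quasi-isometry'', arXiv:2509.09031.

\bibitem{NSS3} T. Nguyen, A. Scott and P. Seymour, ``Asymptotic structure. III. Excluding a fat tree'', arXiv:2509.09035.

\bibitem{GM1} N. Robertson and P. Seymour, ``Graph minors. I. Excluding a forest'', {\em J. Combin. Theory Ser. B} {\bf 35} (1983), 39--61.

\bibitem{GM13} N. Robertson and P. Seymour, ``Graph minors. XIII. The disjoint paths problem'', {\em J. Combin. Theory Ser. B} {\bf 63} (1995), 65--110.

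\bibitem{GM20} N. Robertson and P. Seymour, ``Graph minors. XX. Wagner's conjecture'', {\em J. Combin. Theory Ser. B} {\bf 92} (2004), 325--357.

\end{thebibliography}
\end{document}
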